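\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\hp}{\hat p}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mbP}{\mathbb{P}}

\title{On admissible minimax prediction in the normal model\\ with unknown mean and scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study predictive densities for normal observations under Kullback--Leibler loss when both the mean and the variance are unknown.
The best equivariant predictive density is a Student $t$ density. It is minimax, and it is known to be inadmissible in dimensions greater than $2$.
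Boisbunon and Maruyama (2014, Biometrika) proved inadmissibility in dimensions $1$ and $2$ for a sample of size two, and conjectured it for all sample sizes.
We prove this conjecture with an improvement that cannot itself be improved.
For every dimension, every sample size of at least two and every number of future observations, we give an explicit generalized Bayes predictive density which dominates the Student density and is admissible.
The domination extends to linear regression with nearly arbitrary designs.
We also show that, in contrast to the known variance case, no proper Bayes predictive density is minimax in any dimension.
Our prior is improper both in the scale and in a mixing parameter.
Admissibility is proved by removing the two improprieties at matched rates, an idea introduced by Maruyama and Strawderman (2021) for point estimation.
\end{abstract}

\section{Introduction}
Let $Z$ be observed and $Y$ be predicted, where $Z$ and $Y$ are independent and
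\begin{equation}\label{model}
Z\sim N_{n+p}(A\theta,I/\eta),\qquad Y\sim N_m(\tilde A\theta,I/\eta).
\end{equation}
Here $n,m,p\ge1$, the known matrices $A$ and $\tilde A$ have ranks $p$ and $k$, and both $\theta\in\mathbb{R}^p$ and $\eta=1/\sigma^2$ are unknown.
A predictive density $\hp(y\mid z)$ has Kullback--Leibler risk
\begin{equation*}
R(\hp;\theta,\eta)=E_{\theta,\eta}\log\frac{f(Y\mid\theta,\eta)}{\hp(Y\mid Z)},
\end{equation*}
where $f$ is the density of $Y$.
Let $(X_0,S_0)$ be the least squares estimator and the residual sum of squares computed from $Z$, and let $(X_1,S_1)$ be those computed from $(Z,Y)$. Put
\begin{equation*}
V_0=(A'A)^{-1},\quad V_1=(A'A+\tilde A'\tilde A)^{-1},\quad D=V_0-V_1,\quad n_0=n,\quad n_1=n+m.
\end{equation*}
The Bayes predictive density under the right invariant prior $\mathrm{d}\theta\rd\eta/\eta$ is the Student density
$\hp_R(y\mid z)\propto s_1^{-n_1/2}$.
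It is best equivariant and minimax, with constant risk \citep{LB}.

We work with the hierarchical priors
\begin{equation}\label{prior}
\theta\mid\{\lambda,\eta\}\sim N_p\Bigl(0,\frac{\Sigma/\lambda-V_1}{\eta}\Bigr),\qquad
\lambda\sim\lambda^a(1-\lambda)^b\ \text{ on }(0,1),\qquad \eta\sim\frac1\eta,
\end{equation}
where $\Sigma\ge V_1$ in the positive semidefinite order, $a\ge-1$ and $b>-1$.
For $a=-1$ the priors on $\lambda$ and on $\eta$ are both improper.
The predictive density that we propose is
\begin{equation}\label{pstar}
\hp_*(y\mid z)\propto s_1^{-n_1/2}\,\bigl(x_1'D^{+}x_1+c\,s_1\bigr)^{-k/2},
\end{equation}
normalized as a function of $y$, where $D^+$ is the Moore--Penrose inverse.
We treat three cases, with the following choices of $c$:
\begin{align*}
&\textbf{CASE I} && k\ge2,\ n\ge1, && c=(2n+k-2)/m,\\
&\textbf{CASE II} && k=1,\ n\ge2, && c=(2n+k-2)/m,\\
&\textbf{CASE III} && k=p=n=1,\ 2\tilde A'\tilde A=mA'A, && c=2/m.
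\end{align*}
Our principal result concerns independent sampling.

\begin{thm}\label{thm.main}
Let $p\ge1$, $N\ge2$ and $\tilde N\ge1$.
Suppose that $N$ independent $N_p(\theta,I/\eta)$ vectors are observed and $\tilde N$ more are to be predicted.
Let $x_1$ be the mean of all $N+\tilde N$ vectors, and $s_1$ the sum of their squared distances from $x_1$. Then
\begin{equation}\label{pstar.iid}
\hp_*(y\mid z)\propto s_1^{-(N+\tilde N-1)p/2}\bigl\{(N+\tilde N)\|x_1\|^2+\kappa s_1\bigr\}^{-p/2},
\qquad \kappa=\max\Bigl(1,\,2-\frac{p+2}{Np}\Bigr),
\end{equation}
is generalized Bayes, minimax, and admissible among all predictive densities.
Its risk is strictly smaller than that of $\hp_R$ at every $(\theta,\eta)$.
\end{thm}

This follows from two results for the general model \eqref{model}.

\begin{thm}\label{thm.adm}
For all $A$ and $\tilde A$, the Bayes predictive density under \eqref{prior} is admissible.
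\end{thm}

\begin{thm}\label{thm.dom}
In CASES I, II and III, $R(\hp_*;\theta,\eta)<R(\hp_R;\theta,\eta)$ for all $(\theta,\eta)$.
If in addition
\begin{equation}\label{design}
c\,\tilde A'\tilde A\ge A'A,
\end{equation}
then $\hp_*$ is generalized Bayes under \eqref{prior} with $a=-1$, $b=n_1/2-1$ and $\Sigma=cD$, and hence is admissible.
\end{thm}

Indeed, in the setting of Theorem \ref{thm.main} we have $k=p$, $n=(N-1)p$, $m=\tilde Np$, $A'A=NI$ and $\tilde A'\tilde A=\tilde NI$.
CASE I covers $p\ge2$, CASE II covers $p=1$ with $N\ge3$, and CASE III covers $p=1$ with $N=2$.
In each case $c\tilde N/N=\kappa\ge1$, so \eqref{design} holds and \eqref{pstar} reduces to \eqref{pstar.iid}.

The last theorem explains why a doubly improper prior is used.
It shows in particular that \eqref{prior} with $a>-1$ never gives a minimax procedure.

\begin{thm}\label{thm.proper}
Suppose that either (i) the prior $\Pi$ is proper, or (ii) under $\Pi$, $\eta\sim1/\eta$ and the conditional law of $\sqrt\eta\,\theta$ given $\eta$ is a fixed probability distribution.
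Then, for all $p$, $A$ and $\tilde A$, the Bayes predictive density under $\Pi$ is not minimax.
\end{thm}

\begin{remark}
For known variance the theory is well developed.
\citet{Ko01} and \citet{GLX} improved on the best equivariant predictive density for $p\ge3$, and \citet{BGX} gave conditions for admissibility.
In that problem the best equivariant density is admissible for $p\le2$, and proper Bayes minimax densities exist for $p\ge5$.
Theorems \ref{thm.main} and \ref{thm.proper} show that both statements fail when the variance is unknown.
\end{remark}

\begin{remark}
For unknown variance, \citet{Kato} found a generalized Bayes improvement on $\hp_R$ for $p\ge3$, and further improvements for $p\ge3$ are in \citet{BM} and \citet{FMS}.
In lower dimensions \citet{Ko06,Ko07} obtained asymptotic improvements as $N\to\infty$.
Problem 2-2 of \citet{MS12} asks whether $\hp_R$ is inadmissible for $p=1,2$ and, if so, which Bayes predictive density improves on it.
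\citet{BM} answered this under Kullback--Leibler loss for $N=2$ and $\tilde N=1$, and conjectured inadmissibility for $2<N<\infty$.
Theorem \ref{thm.main} proves their conjecture.

As far as we know, no explicit admissible minimax predictive density was available for this model in any dimension, so Theorem \ref{thm.main} is new for $p\ge3$ as well.
Related results in which the future observation has no location parameter are given by \citet{HK}, \citet{Ko26} and \citet{LK}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm.adm} rests on the key idea of \citet{MS21} (MS), who estimate $\theta$ under quadratic loss with priors of the form \eqref{prior}.
They apply the method of \citet{Blyth}, in the manner of \citet{BH}, with a product of two cutoffs, one for each impropriety.
The cost of each cutoff is multiplied by the total mass of the other, and the two products stay bounded when the rates are matched.
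The same balance appears in Lemma \ref{lem.energy}.
Since a predictive density is not a posterior mean of $\theta$, we replace the integral estimates of MS by a comparison of two independent posterior draws, a device due to \citet{Eaton}.
We then pass from boundedness to admissibility by a Cauchy--Schwarz argument in the spirit of \citet{JS}.

The family containing our prior, and the fact that $b=n_1/2-1$ produces a product of two Student kernels, are due to \citet{MS12}.
They proposed that family as a possible route to their Problem 2-2, but obtained no risk comparison under Kullback--Leibler loss.
What we add is the choice $a=-1$, $\Sigma=cD$, and the risk comparison itself.
\end{remark}

\begin{remark}
The prior in Theorem \ref{thm.main} depends on $N$ and $\tilde N$.
In regression, Theorem \ref{thm.dom} improves on $\hp_R$ for every pair of designs with $k\ge1$ and $n+k\ge3$.
Condition \eqref{design} asks that the information per future observation be at least $(n+p)/(2n+p-2)$ times the information per past observation.
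When it fails, we make no claim that $\hp_*$ is admissible.
\end{remark}

Section \ref{sec:form} derives formulas for the predictive densities and their risks.
Section \ref{sec:adm} proves Theorem \ref{thm.adm}.
Sections \ref{sec:I.II} and \ref{sec:III} prove the risk inequality of Theorem \ref{thm.dom}, and Section \ref{sec:proper} proves Theorem \ref{thm.proper}.
Technical lemmas are proved in the Appendix.
The letter $C$ denotes a finite constant that may change from line to line.

\section{The form of Bayes predictive densities and risk differences}\label{sec:form}
Let $U=(I+\tilde AV_0\tilde A')^{-1/2}(Y-\tilde AX_0)$ and $H=V_0\tilde A'(I+\tilde AV_0\tilde A')^{-1/2}$.
The updating formulas of least squares are
\begin{equation}\label{update}
X_1=X_0+HU,\qquad S_1=S_0+\|U\|^2,\qquad HH'=D.
\end{equation}
Thus $D$ has rank $k$.
Since $\mathrm{Cov}(X_0,U)=-H/\eta$, the variables $X_1\sim N_p(\theta,V_1/\eta)$, $U\sim N_m(0,I/\eta)$ and $S_0\sim\chi^2_n/\eta$ are independent.
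Under $\hp_R$ the density of $U$ given $S_0=s$ is
\begin{equation*}
t_s(u)=\frac{\Gamma(n_1/2)}{\pi^{m/2}\Gamma(n/2)}\,\frac{s^{n/2}}{(s+\|u\|^2)^{n_1/2}}.
\end{equation*}
For a prior $\Pi$ and $l=0,1$, let $f_l$ be the density of $(X_l,S_l)$ and put
$M_l(x,s)=s\int f_l(x,s\mid\theta,\eta)\rd\Pi$.
For independent sampling, the first formula below is in \citet{BM}.

\begin{lemma}\label{lem.ratio}
Let $\Pi$ be as in \eqref{prior} or as in Theorem \ref{thm.proper}. Its Bayes predictive density satisfies
\begin{gather}
\hp_\Pi=\hp_R\,\frac{M_1(x_1,s_1)}{M_0(x_0,s_0)},\qquad
M_0(x,s)=\int M_1(x+Hu,s+\|u\|^2)\,t_s(u)\rd u,\label{ratio}\\
|\log M_l(x,s)|\le C(1+\|x\|^2+s+|\log s|).\label{logM}
\end{gather}
In particular $\hp_\Pi$ has finite risk.
\end{lemma}
\begin{proof}
By sufficiency, $\hp_\Pi$ equals $M_1/M_0$ times a factor that does not depend on $\Pi$.
The right invariant prior has $M_0=M_1=1$, so this factor is $\hp_R$.
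Integrating over $y$ gives the second formula.

The density of $X_l$ given $(\theta,\eta)$ is at most $C\eta^{p/2}$.
Under \eqref{prior}, its density given $(\lambda,\eta)$ is at most $C(\lambda\eta)^{p/2}$.
Hence $M_l\le Cs^{-p/2}$ in all cases.
Restricting $\Pi$ to a compact set of positive mass gives $\log M_l\ge(n_l/2)\log s-C(1+\|x\|^2+s)$.
\end{proof}

Now let $k\ge1$ and $r=k/2$.
Choose a $k\times p$ matrix $L$ with $L'L=D^+$ and $LDL'=I_k$. Then $LH$ has orthonormal rows.
Put $\xi_l=LX_l$, $Q_1=\|\xi_1\|^2+cS_1$ and
\begin{equation*}
\mcN(\xi,s)=\int\bigl\{\|\xi+LHu\|^2+c(s+\|u\|^2)\bigr\}^{-r}t_s(u)\rd u.
\end{equation*}
Then $\hp_*=\hp_R\,Q_1^{-r}/\mcN(\xi_0,S_0)$, and the risk difference is
\begin{equation}\label{Delta}
\Delta=R(\hp_R;\theta,\eta)-R(\hp_*;\theta,\eta)=-rE\log Q_1-E\log\mcN(\xi_0,S_0).
\end{equation}
By scale invariance we may take $\eta=1$ when studying $\Delta$.
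We use Euler's identity: for $\nu,d,s>0$ and $q\ge0$,
\begin{equation}\label{euler}
(q+ds)^{-r}=\frac{s^{\nu/2}}{B(r,\nu/2)}\int_0^{1/d}\frac{\lambda^{r-1}(1-d\lambda)^{\nu/2-1}}{(s+\lambda q)^{\nu/2+r}}\rd\lambda.
\end{equation}

\begin{lemma}\label{lem.form}
\begin{enumerate}
\item Under \eqref{design}, $\hp_*$ is the Bayes predictive density under \eqref{prior} with $a=-1$, $b=n_1/2-1$ and $\Sigma=cD$.
\item Let $g(\lambda)=\{1-(c+1)\lambda\}^{n_1/2-1}(1-\lambda)^{-n_1/2}$ for $\lambda<1/(c+1)$, and $g(\lambda)=0$ otherwise. Then
\begin{equation}\label{Nrep}
\mcN(\xi,s)=\frac{s^{n/2}}{B(r,n/2)}\int_0^\infty\frac{\lambda^{r-1}g(\lambda)}{(s+\lambda\|\xi\|^2)^{n/2+r}}\rd\lambda.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}\mbox{}
[Part 1] Condition \eqref{design} forces $k=p$.
It is equivalent to $cV_1^{-1}\ge(1+c)V_0^{-1}$, that is, to $cD\ge V_1$.
Given $(\lambda,\eta)$ we have $X_1\sim N_p(0,\Sigma/(\lambda\eta))$.
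Integrating out $\eta$ and using \eqref{euler},
\begin{equation*}
M_1(x,s)\propto s^{n_1/2}\int_0^1\frac{\lambda^{r-1}(1-\lambda)^{n_1/2-1}}{(s+\lambda x'\Sigma^{-1}x)^{n_1/2+r}}\rd\lambda\propto(x'D^{-1}x+cs)^{-r}.
\end{equation*}

[Part 2] Apply \eqref{euler} to the integrand of $\mcN$, with $\nu=n_1$, $d=c$ and integration variable $v$.
The powers of $s+\|u\|^2$ cancel. Completing the square in $u$ gives
\begin{equation*}
\int\frac{\mathrm{d}u}{(s+\|u\|^2+v\|\xi+LHu\|^2)^{n_1/2+r}}
=\frac{\pi^{m/2}\,\Gamma(n/2+r)}{\Gamma(n_1/2+r)(1+v)^r}\Bigl(s+\frac{v\|\xi\|^2}{1+v}\Bigr)^{-n/2-r}.
\end{equation*}
The substitution $\lambda=v/(1+v)$ yields \eqref{Nrep}.
\end{proof}

\begin{lemma}\label{lem.log}
For $l=0,1$, let $c_l>0$ and $0\le v_l\le c_l$.
Let $Q_l$ be distributed as $\|W_l\|^2+c_l\chi^2_{n_l}$, with independent summands and $W_l\sim N_k(\mu,v_lI)$. Then
\begin{equation*}
E\log Q_0-E\log Q_1=\int_0^\infty e^{-y\|\mu\|^2/2}\,\frac{\rho_1(y)-\rho_0(y)}{y}\rd y,
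\end{equation*}
where $\rho_l(y)=(1-v_ly)^{(n_l+k)/2-1}\{1+(c_l-v_l)y\}^{-n_l/2}$ for $v_ly<1$, and $\rho_l(y)=0$ otherwise.
\end{lemma}
\begin{proof}
By Frullani's integral the left side is the limit, as $\epsilon\downarrow0$, of $\int_\epsilon^\infty(Ee^{-tQ_1/2}-Ee^{-tQ_0/2})\rd t/t$. Here
\begin{equation*}
Ee^{-tQ_l/2}=(1+v_lt)^{-k/2}(1+c_lt)^{-n_l/2}\exp\Bigl(-\frac{t\|\mu\|^2}{2(1+v_lt)}\Bigr).
\end{equation*}
Substitute $y=t/(1+v_lt)$ in the two integrals separately.
Moving the resulting lower limits back to $\epsilon$ changes them by $O(\epsilon)$.
\end{proof}

\section{Admissibility}\label{sec:adm}
We prove Theorem \ref{thm.adm}.
Let $\mbP$ be the $\sigma$-finite joint measure of $(\lambda,\eta,\theta,Z,Y)$ under \eqref{prior}.
The marginal densities of $Z$ and $(Z,Y)$ are finite and positive, so posterior expectations are well defined. Let
\begin{equation*}
G_{ij}=e^{-|\log\eta|/i}\,\lambda^{1/j},\qquad
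P_0=E[G_{ij}\mid Z],\qquad P_1=E[G_{ij}\mid Z,Y],\qquad T_{ij}=\frac{P_1-P_0}{\sqrt{P_0}}.
\end{equation*}
The cutoff $G_{ij}$ increases to $1$ as $i,j\to\infty$, and it makes the prior proper:
\begin{equation}\label{mass}
\int G_{ij}\rd\mbP=2i\,B(a+1+1/j,b+1)\le C\,ij.
\end{equation}

\begin{lemma}\label{lem.energy}
For $i,j\ge20$ we have $\int T_{ij}^2\rd\mbP\le C(i/j+j/i)$, with $C$ independent of $i$ and $j$.
\end{lemma}
\begin{proof}
Write $G=G_{ij}$ and $\epsilon=\max(1/i,1/j)$.
Enlarge $\mbP$ by a copy $(\lambda',\eta')$ of $(\lambda,\eta)$ that is conditionally independent given $Z$, and use primes for functions of the copy.
Since $E[1/G\mid Z]\ge1/P_0$,
\begin{equation}\label{twodraws}
E[T_{ij}^2\mid Z]\le\frac{\mathrm{Var}(G\mid Z)}{P_0}\le E[G^2\mid Z]\,E[1/G\mid Z]-P_0=E\Bigl[\frac{(G-G')^2}{G'}\Bigm|Z\Bigr].
\end{equation}
Put $\delta=|\log(\eta S_0)|+|\log(\lambda\|X_0\|^2/S_0)|$.
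By the triangle inequality, $|\log G-\log G'|\le\epsilon(\delta+\delta')$. Hence
\begin{equation}\label{pointwise}
\frac{(G-G')^2}{G'}\le\min(G,G')\bigl(e^{2\epsilon\max(\delta,\delta')}-1\bigr)^2
\le4\epsilon^2\bigl(G\delta^2e^{4\epsilon\delta}+G'\delta'^2e^{4\epsilon\delta'}\bigr).
\end{equation}
Given $(\lambda,\eta)$, the variables $\eta S_0\sim\chi^2_n$ and $\sqrt{\lambda\eta}\,X_0\sim N_p(0,\Sigma+\lambda D)$ are independent.
Therefore $\delta\le2|\log\chi^2_n|+|\log\chi^2_p|+C$, with independent chi-squared variables.
As $8\epsilon\le2/5<1/2$, it follows that $E[\delta^2e^{4\epsilon\delta}\mid\lambda,\eta]\le C$.
By \eqref{mass}, \eqref{twodraws} and \eqref{pointwise}, $\int T_{ij}^2\rd\mbP\le C\epsilon^2ij$.
\end{proof}

We now match the two rates by setting $i=j$. Then $\|T_{jj}\|\le C$ in $L^2(\mbP)$.

Let $\hp$ be the Bayes predictive density under \eqref{prior}, and suppose that $R(\hat q;\theta,\eta)\le R(\hp;\theta,\eta)$ everywhere. Put
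\begin{equation*}
\psi=\log\frac{\hp(Y\mid Z)+\hat q(Y\mid Z)}{2\hp(Y\mid Z)}.
\end{equation*}
Then $\psi\ge-\log2$ and $E[e^\psi\mid Z]=1$.
Since $\int P_0\rd\mbP<\infty$, this gives $\sqrt{P_0}\,\psi\in L^2(\mbP)$.
The risk of $\hp$ is finite and $\psi\ge\frac12\log(\hat q/\hp)$, so $E_{\theta,\eta}\psi\ge0$ for all $(\theta,\eta)$.
Consequently $\int P_1\psi\rd\mbP=\int G_{jj}\psi\rd\mbP\ge0$.
Using $e^x-1-x\ge x^2/4$ for $x\ge-\log2$, we obtain
\begin{equation}\label{blyth}
\frac14\int P_0\psi^2\rd\mbP\le-\int P_0\psi\rd\mbP\le\int(P_1-P_0)\psi\rd\mbP=\int T_{jj}\sqrt{P_0}\,\psi\rd\mbP.
\end{equation}
The Cauchy--Schwarz inequality gives $\|\sqrt{P_0}\,\psi\|\le4C$.
Since $P_0\uparrow1$ as $j\to\infty$, we conclude that $\psi\in L^2(\mbP)$.

The functions $|T_{jj}|$ are bounded in $L^2(\mbP)$ and tend to $0$ almost everywhere, so they tend to $0$ weakly.
The right side of \eqref{blyth} is at most $\int|T_{jj}||\psi|\rd\mbP$, which therefore tends to $0$.
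Thus $\psi=0$, that is, $\hat q=\hp$ almost everywhere. This proves Theorem \ref{thm.adm}.

\section{CASES I and II}\label{sec:I.II}
Here $mc=2n+k-2$.
We compare both terms of \eqref{Delta} with the logarithm of one quadratic form in the past data.
Let $c_0=c+1+\beta$, where
\begin{equation*}
\beta=\begin{cases}1 & k\ge2,\\ 1+1/(5n) & k=1,\ n\ge3,\\ 10/9 & k=1,\ n=2.\end{cases}
\end{equation*}
The first lemma needs $c_0$ to be small enough, and the second needs it to be large enough.

\begin{lemma}\label{lem.upper}
In CASES I and II, $\mcN(\xi,s)\le(\|\xi\|^2+c_0s)^{-r}$ for all $\xi$ and $s>0$.
\end{lemma}

\begin{lemma}\label{lem.kernel}
In CASES I and II, for $0<y<1$,
\begin{equation*}
(1+cy)^{-n_1/2}\ge(1-y)^{(n+k)/2-1}\{1+(c+\beta)y\}^{-n/2}.
\end{equation*}
\end{lemma}

The proofs are in Appendices \ref{app.upper} and \ref{app.kernel}.
Put $Q_0=\|\xi_0\|^2+c_0S_0$.
By \eqref{Delta} and Lemma \ref{lem.upper}, $\Delta\ge r(E\log Q_0-E\log Q_1)$.
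Condition on $\xi_1=\mu$. Then $\xi_0=\mu-LHU\sim N_k(\mu,I)$ is independent of $S_0\sim\chi_n^2$, and $S_1\sim\chi^2_{n_1}$.
So Lemma \ref{lem.log} applies with $v_0=1$, $v_1=0$ and $c_1=c$.
Lemma \ref{lem.kernel} says that $\rho_1\ge\rho_0$ on $(0,1)$, while $\rho_1>0=\rho_0$ on $(1,\infty)$.
Hence $\Delta>0$.

\section{CASE III}\label{sec:III}
With one residual degree of freedom we use a different bound on $\mcN$.
Put $\tau=1/(c+1)=m/(m+2)\in[1/3,1)$ and $\mu=L\theta$.
The design condition gives $V_1/D=c$, so $\xi_1\sim N(\mu,c)$ and $\xi_0\sim N(\mu,c+1)$. Let
\begin{equation*}
Q_0=\xi_0^2+(c+1)S_0,\qquad \zeta=\sqrt{(c+1)S_0/Q_0},\qquad \alpha=1-\frac{1.01}{1+\tau},\qquad \vartheta=\frac{\tau\mu^2}{2}.
\end{equation*}

\begin{lemma}\label{lem.sine}
In CASE III, $\mcN(\xi_0,S_0)\le Q_0^{-1/2}(1-\alpha\zeta)$.
\end{lemma}

By \eqref{Delta} and $-\log(1-x)\ge x+x^2/2$, the lemma gives
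\begin{equation}\label{III.1}
2\Delta\ge E\log Q_0-E\log Q_1+2\alpha E\zeta+\alpha^2E\zeta^2.
\end{equation}
We may write $\zeta=|W_2|/\|W\|$, where $W\sim N_2((\sqrt{2\vartheta},0)',I)$.
Insert $\|W\|^{-j}=2^{-j/2}\Gamma(j/2)^{-1}\int_0^\infty t^{j/2-1}e^{-t\|W\|^2/2}\rd t$, take expectations, and put $w=t/(1+t)$. This gives
\begin{equation*}
E\zeta^j=\frac{\Gamma((j+1)/2)}{\sqrt\pi\,\Gamma(j/2)}\int_0^1e^{-\vartheta w}w^{j/2-1}\rd w.
\end{equation*}
Apply Lemma \ref{lem.log} with $v_0=c_0=c+1$, $v_1=c_1=c$ and $y=\tau w$.
With $\rho(w)=\{1-(1-\tau)w\}_+^{m/2}$, inequality \eqref{III.1} becomes
\begin{equation}\label{III.2}
2\Delta\ge\int_0^1e^{-\vartheta w}\Bigl(\frac{2\alpha}{\pi\sqrt w}+\frac{\alpha^2}2-\frac{1-\rho(w)}w\Bigr)\rd w+\int_1^\infty e^{-\vartheta w}\frac{\rho(w)}w\rd w.
\end{equation}

\begin{lemma}\label{lem.positive}
The right side of \eqref{III.2} is positive for every integer $m\ge1$ and every $\vartheta\ge0$.
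\end{lemma}

Lemmas \ref{lem.sine} and \ref{lem.positive} are proved in Appendix \ref{app.III}.
Together with Section \ref{sec:I.II}, Part 1 of Lemma \ref{lem.form} and Theorem \ref{thm.adm}, they complete the proof of Theorem \ref{thm.dom}, and hence of Theorem \ref{thm.main}.

\section{Proper and conditionally proper priors}\label{sec:proper}
We prove Theorem \ref{thm.proper}.
The assumption on $\Pi$ forces an average of $\log M_1$ to tend to $-\infty$ at small scales, and we show that minimaxity keeps this average bounded below.
Let $\phi$ be the $N_p(0,I)$ density and define
\begin{equation*}
\ell_l(s)=\int\phi(x)\log M_l(x,s)\rd x,\qquad \ell=\ell_1I_{(0,1]},\qquad F(t)=\int_0^1s^{t-1}\ell(s)\rd s\quad(t>0).
\end{equation*}
These are finite by \eqref{logM}, and $|\ell(s)|\le C(1+|\log s|)$.

\smallskip\noindent\textit{Step 1: a consequence of the assumption on $\Pi$.}
Since $\int\phi(x)\log\|x\|\rd x$ is finite, Jensen's inequality gives
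\begin{equation*}
\int_0^\infty e^{\ell_1(s)}\frac{\mathrm{d}s}s\le C\iint\|x\|\phi(x)M_1(x,s)\rd x\frac{\mathrm{d}s}s=C\int E_{\theta,\eta}\bigl[\|X_1\|\phi(X_1)\bigr]\rd\Pi.
\end{equation*}
This is finite in case (i), as the integrand is bounded.
In case (ii), $X_1=W/\sqrt\eta$ with the law of $W$ free of $\eta$.
The integral of $\|X_1\|\phi(X_1)$ against $\mathrm{d}\eta/\eta$ is the same finite constant for every $W\ne0$, so the right side is again finite.
Applying Jensen's inequality with the density $ts^{t-1}$ on $(0,1)$, we get
\begin{equation}\label{F.div}
tF(t)\le\log(Ct)\to-\infty\qquad(t\downarrow0).
\end{equation}

\smallskip\noindent\textit{Step 2: a consequence of minimaxity.}
Suppose $\hp_\Pi$ is minimax.
For $-1/4\le\gamma\le0$ let $W_\gamma\sim\mathrm{Beta}(n/2+\gamma,m/2)$, independent of the chi-squared variables below. Put
\begin{equation*}
\Lambda(t)=\log EW_0^t,\qquad K_\gamma=\gamma\Lambda'(\gamma)-\Lambda(\gamma)\ge0,\qquad
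h_\gamma(v)=E\ell(v\chi^2_{n_1})-E\ell(v\chi^2_n/W_\gamma).
\end{equation*}
We claim that
\begin{equation}\label{claim}
h_\gamma(v)\ge-K_\gamma-Cv^{1/10}\quad(v\le1),\qquad |h_\gamma(v)|\le Cv^{-1/10}\quad(v>1).
\end{equation}
The second bound follows from $|\ell(s)|\le Cs^{-1/10}$.

For the first, note that the risk of $\hp_\Pi$ is at most the constant risk of $\hp_R$.
By \eqref{ratio}, $E\log M_1(X_1,S_1)\ge E\log M_0(X_0,S_0)$ at every parameter.
Take $\eta=1/v\ge1$ and average over $\theta\sim N_p(0,I)$.
Then $X_l\sim N_p(0,I+vV_l)$ is independent of $S_l$.
Its density differs from $\phi$ by $O(v)$ in the $L^1$ norm with weight $1+\|x\|^2$.
By \eqref{logM}, which also gives $|\ell_1(s)-\ell(s)|\le Cs$,
\begin{equation}\label{step.a}
E\ell(v\chi^2_{n_1})\ge E\ell_0(v\chi^2_n)-Cv(1+|\log v|).
\end{equation}
It remains to show that
\begin{equation}\label{step.b}
\ell_0(s)\ge E\ell(s/W_\gamma)-K_\gamma-C(s^{1/10}+s)\qquad(s>0).
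\end{equation}
For $s\ge1/4$ this follows from \eqref{logM}, so let $s<1/4$.
Under $t_s$ the variable $w=s/(s+\|u\|^2)$ has the law of $W_0$.
Let $q(u)\propto t_s(u)w^\gamma I(w\ge\sqrt s)$ be a probability density.
Under $q$, the variable $w$ has the law of $W_\gamma$ conditioned on $W_\gamma\ge\sqrt s$.
This event has probability at least $1-Cs^{1/8}$, and also at least $P(W_\gamma\ge1/2)$.
Since $\gamma\log w$ is nonincreasing in $w$, we get $E_q\log(q/t_s)\le K_\gamma+Cs^{1/8}$.
By \eqref{ratio} and Jensen's inequality,
\begin{equation*}
\log M_0(x,s)\ge E_q\log M_1(x+Hu,s/w)-K_\gamma-Cs^{1/8}.
\end{equation*}
Integrate this against $\phi$.
On the support of $q$ we have $\|u\|^2\le s/w\le\sqrt s$.
So by \eqref{logM}, removing the shift $Hu$ costs at most $Cs^{1/4}(1+|\log s|)$.
Removing the conditioning then costs at most $Cs^{1/8}(1+|\log s|)$.
This proves \eqref{step.b}, and \eqref{claim} follows from \eqref{step.a} and \eqref{step.b}.

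\smallskip\noindent\textit{Step 3: the contradiction.}
Since $\chi^2_n$ has the law of $\chi^2_{n_1}W_0$, Fubini's theorem gives, for $0<t\le1/20$,
\begin{equation*}
\int_0^\infty v^{t-1}h_\gamma(v)\rd v=d_\gamma(t)F(t),\qquad
d_\gamma(t)=E(\chi^2_{n_1})^{-t}\,\bigl\{1-e^{\Lambda(-t)+\Lambda(\gamma+t)-\Lambda(\gamma)}\bigr\}.
\end{equation*}
Note that $\Lambda''>0$.
For $\gamma<0$ we have $d_\gamma(t)\sim\{\Lambda'(0)-\Lambda'(\gamma)\}t$ as $t\downarrow0$, and \eqref{claim} gives $d_\gamma(t)F(t)\ge-K_\gamma/t-C$. Hence
\begin{equation*}
\liminf_{t\downarrow0}t^2F(t)\ge-\frac{K_\gamma}{\Lambda'(0)-\Lambda'(\gamma)}.
\end{equation*}
The right side tends to $0$ as $\gamma\uparrow0$, because $K_\gamma=O(\gamma^2)$.
With \eqref{F.div} this shows that $t^2F(t)\to0$.
Since $d_0(t)\sim-\Lambda''(0)t^2$, we also have $d_0(t)F(t)\to0$.

Finally, $K_0=0$. So for $0<t'<t\le1/20$, \eqref{claim} gives
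\begin{equation*}
d_0(t')F(t')-d_0(t)F(t)=\int_0^\infty(v^{t'}-v^t)h_0(v)\frac{\mathrm{d}v}v
\ge-C\int_0^\infty|v^{t'}-v^t|\,e^{-|\log v|/10}\frac{\mathrm{d}v}v\ge-Ct.
\end{equation*}
Letting $t'\downarrow0$ gives $d_0(t)F(t)\le Ct$, so $tF(t)\ge-C$ for small $t$.
This contradicts \eqref{F.div} and proves Theorem \ref{thm.proper}.

\appendix
\section{Proof of Lemma \ref{lem.upper}}\label{app.upper}
Let $\bar g(\lambda)=(1-c_0\lambda)^{n/2-1}$ for $\lambda<1/c_0$, and $\bar g(\lambda)=0$ otherwise.
By \eqref{euler} and \eqref{Nrep}, we must show that
\begin{equation}\label{A.goal}
\int_0^\infty\frac{\lambda^{r-1}\{g(\lambda)-\bar g(\lambda)\}}{(s+\lambda\|\xi\|^2)^{n/2+r}}\rd\lambda\le0.
\end{equation}
For $\gamma>0$, the substitutions $y=\lambda/\{1-(c+1)\lambda\}$ and $y=\lambda/(1-c_0\lambda)$, respectively, give
\begin{align*}
J_\gamma&:=\int\lambda^{\gamma-1}g(\lambda)\rd\lambda=\int_0^\infty y^{\gamma-1}\{1+(c+1)y\}^{-\gamma}(1+cy)^{-n_1/2}\rd y,\\
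\bar J_\gamma&:=\int\lambda^{\gamma-1}\bar g(\lambda)\rd\lambda=\int_0^\infty y^{\gamma-1}(1+c_0y)^{-n/2-\gamma}\rd y=c_0^{-\gamma}B(\gamma,n/2).
\end{align*}

\subsection{Reduction to one moment}
We use a sign change argument of the kind in \citet{Karlin}.
On $(0,1/c_0)$ let $\varphi=2\log(g/\bar g)$, so that $\varphi(0)=0$.
With $y=\lambda/\{1-(c+1)\lambda\}\in(0,1/\beta)$,
\begin{equation*}
\{1-(c+1)\lambda\}\varphi'(\lambda)=\frac{(n-2)c_0}{1-\beta y}+\frac{n_1}{1+cy}-(n_1-2)(c+1).
\end{equation*}
At $y=0$ the right side equals $(n-2)(\beta-1)-k<0$.
It is convex in $y$ if $n\ge2$, and decreasing if $n=1$.
So $\varphi'$, and hence $\varphi$, is negative at first and changes sign at most once.
Also $g>0=\bar g$ on $(1/c_0,1/(c+1))$.
Thus there is $\lambda_*>0$ such that $g\le\bar g$ to the left of $\lambda_*$ and $g\ge\bar g$ to the right.

For $\gamma\ge r$ the function $e(\lambda)=\lambda^{r-\gamma}(s+\lambda\|\xi\|^2)^{-n/2-r}$ is nonincreasing.
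So the integral in \eqref{A.goal} is at most $e(\lambda_*)(J_\gamma-\bar J_\gamma)$.
It therefore suffices to prove $J_\gamma\le\bar J_\gamma$ for one $\gamma\ge r$.

\subsection{CASE I}
Take $\gamma=r\ge1$ and put $K=(c+2)(n/2+r-1)$. By the choice of $c$, $K=cn_1/2+(r-1)(c+1)$.
Define
\begin{equation*}
\mathcal{J}(d)=\int_0^\infty y^{r-1}(1+dy)^{-K/d-1}\rd y=K^{-1}E[Y_d^{r-1}],\qquad P(Y_d>y)=(1+dy)^{-K/d}.
\end{equation*}
The function $d^{-1}\log(1+dy)$ decreases in $d$. This has two consequences.
First, $Y_d$ is stochastically increasing in $d$, so $\mathcal{J}$ is nondecreasing.
Second, $1+cy\ge\{1+(c+1)y\}^{c/(c+1)}$, so $J_r\le\mathcal{J}(c+1)$.
Hence $J_r\le\mathcal{J}(c+2)=\bar J_r$.

\subsection{CASE II}
The next lemma holds for all $c>0$ and $n\ge1$, and is used in CASE III as well.

\begin{lemma}\label{lem.J}
Let $K=cn_1/2+\gamma(c+1)$ and $\bar c\ge c+\gamma(c+1)/K$.
Provided the denominators are positive,
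\begin{equation*}
J_1\le\frac1{K-\bar c}\quad(\gamma=1),\qquad J_{1/2}^2\le\frac{\pi}{K-3\bar c/4}\quad(\gamma=1/2).
\end{equation*}
\end{lemma}
\begin{proof}
Since $1/(1+dy)$ is convex and decreasing in $d$,
\begin{equation*}
\frac{cn_1/2}{1+cy}+\frac{\gamma(c+1)}{1+(c+1)y}\ge\frac K{1+\bar cy}.
\end{equation*}
Integrating this from $0$ to $y$ gives
$J_\gamma\le\int_0^\infty y^{\gamma-1}(1+\bar cy)^{-K/\bar c}\rd y=\bar c^{-\gamma}B(\gamma,K/\bar c-\gamma)$.
This is the first bound.

The second follows from the classical inequality $\omega(x):=\{\Gamma(x+1/2)/\Gamma(x)\}^2\ge x-1/4$.
To verify it for $x>1/4$, note that
\begin{equation*}
\frac{\omega(x+1)}{\omega(x)}=\frac{(x+1/2)^2}{x^2}\le\frac{x+3/4}{x-1/4}.
\end{equation*}
So $\omega(x)/(x-1/4)$ decreases along $x,x+1,x+2,\dots$, and its limit is $1$.
\end{proof}

For $n\ge3$ take $\gamma=1$.
Then $2K=(n+2)c+2n+1\ge(n+2)(c+1)$, so we may take $\bar c=c+2/(n+2)$. This gives
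\begin{equation*}
2(K-\bar c)=nc+2n+1-\frac4{n+2}\ge nc+2n+\frac15=nc_0,
\end{equation*}
and hence $J_1\le2/(nc_0)=\bar J_1$.

For $n=2$ take $\gamma=1/2$.
Here $c=3/m\le3$ and $K=3c/2+2$, so we may take $\bar c=c+4/13$.
Since $\bar J_{1/2}^2=4/c_0$, it suffices that
\begin{equation*}
\frac{3c}4+\frac{23}{13}\ge\frac\pi4\Bigl(c+\frac{19}9\Bigr).
\end{equation*}
The worst case is $c=3$, where $209/52>4.019>4.015>23\pi/18$. \qed

\section{Proof of Lemma \ref{lem.kernel}}\label{app.kernel}
Let $\varphi(y)$ be twice the logarithm of the left side divided by the right side. Then $\varphi(0)=0$ and
\begin{equation*}
(1+cy)\varphi'(y)=\frac{n\beta}{1+(c+\beta)y}+(n+k-2)\frac{1+cy}{1-y}-(2n+k-2).
\end{equation*}
Put $w=1/\beta+(c+1)y$.
Since $\beta\ge1$ and $(1+cy)/(1-y)\ge1+(c+1)y$,
\begin{equation}\label{B.1}
(1+cy)\varphi'(y)\ge\frac nw+(n+k-2)\Bigl(w+1-\frac1\beta\Bigr)-(2n+k-2).
\end{equation}

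\smallskip\noindent[$k\ge2$]
Here $\beta=1$ and $w\ge1$. The right side of \eqref{B.1} is $n(w+1/w-2)+(k-2)(w-1)\ge0$.

\smallskip\noindent[$k=1$, $n\ge3$]
Since $n/w+(n-1)w\ge2\sqrt{n(n-1)}$, the right side of \eqref{B.1} is at least
\begin{equation*}
\frac{n-1}{5n+1}-(\sqrt n-\sqrt{n-1})^2\ge\frac18-(\sqrt3-\sqrt2)^2>0.
\end{equation*}

\smallskip\noindent[$k=1$, $n=2$]
We argue directly. With $z=y/(1+cy)<1/(1+c)$, the assertion is
\begin{equation}\label{B.2}
(1+\beta z)^2\ge\{1-(c+1)z\}(1-cz)^{-m-1}.
\end{equation}
Write $(1-cz)^{-m-1}=\sum_ja_jz^j$. As $mc=3$, we have $a_j/a_{j-1}=c+3/j$.
So for $j\ge1$ the coefficient of $z^j$ on the right of \eqref{B.2} is $a_{j-1}(3/j-1)$.
That side is therefore at most $1+2z+(3+c)z^2/2-a_3z^4/4$. Since $c\le3$,
\begin{equation*}
a_3=(c+3)(c+3/2)(c+1)\ge\tfrac{27}{16}(1+c)^3.
\end{equation*}
With $x=(1+c)z$, the left side of \eqref{B.2} minus the right side is thus at least
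\begin{equation*}
z\Bigl(\frac29-\frac x2+\frac{27}{64}x^3\Bigr)\ge z\,\frac{6-\sqrt{32}}{27}>0,
\end{equation*}
the minimum of the cubic being attained at $x=\sqrt{32}/9$. \qed

\section{Lemmas for CASE III}\label{app.III}
\subsection{Proof of Lemma \ref{lem.sine}}
Putting $\lambda=\tau t$ in \eqref{Nrep} gives $\mcN(\xi_0,S_0)=Q_0^{-1/2}\Phi(\zeta)$, where
\begin{equation*}
\Phi(\zeta)=\frac1\pi\int_0^1\frac{\zeta\,t^{-1/2}g(\tau t)}{\zeta^2+t(1-\zeta^2)}\rd t,\qquad
g(\tau t)=\frac{(1-t)^{(m-1)/2}}{(1-\tau t)^{(m+1)/2}}.
\end{equation*}
Bernoulli's inequality gives $(1-t)^{m/(m+1)}\le1-\tau t$, so $g(\tau t)\le(1-t)^{-1/2}$.
By \eqref{euler}, replacing $g(\tau t)$ by $(1-t)^{-1/2}$ turns $\Phi$ into the constant $1$.
Since $\zeta^2+t(1-\zeta^2)\le1$, subtraction yields
\begin{equation*}
1-\Phi(\zeta)\ge\zeta\{1-\Phi(1)\}.
\end{equation*}
Now $\Phi(1)=J_{1/2}/(\pi\sqrt\tau)$.
In Lemma \ref{lem.J} with $\gamma=1/2$ we have $K=c+3/2$, and we may take $\bar c=c+1/(2+\tau)$. Then
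\begin{equation*}
\tau\Bigl(K-\frac{3\bar c}4\Bigr)=\frac{2+8\tau+5\tau^2}{4(2+\tau)}\ge\frac5{16}(1+\tau)^2.
\end{equation*}
The last inequality is equivalent to $(1-\tau)(5\tau^2+5\tau-2)\ge0$, which holds on $[1/3,1]$.
Hence $(1+\tau)\Phi(1)\le\sqrt{16/(5\pi)}<1.01$, that is, $1-\Phi(1)\ge\alpha$. \qed

\subsection{Proof of Lemma \ref{lem.positive}}
\textit{The range $w<1$.} Put $e_\tau=(1.28-2.2\tau)/3$. We claim that
\begin{equation}\label{C.1}
\{1-\rho(w)\}/w\le\tau+e_\tau w\qquad(0<w<1).
\end{equation}
For $m\ge2$ we have $-\rho'(w)=\tau\{1-(1-\tau)w\}^{m/2-1}\le\tau e^{-(2\tau-1)w}$.
Since $(1-e^{-x})/x\le1-x/3$ on $(0,1]$, the left side of \eqref{C.1} is at most $\tau-\tau(2\tau-1)w/3$.
The claim follows from $\tau(2\tau-1)+3e_\tau=2(\tau-0.8)^2\ge0$.
For $m=1$ the left side of \eqref{C.1} is convex, with limit $1/3$ at $0$ and value less than $0.43$ at $1$.
As $e_{1/3}>0.18$, the claim holds here too.

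\smallskip\noindent\textit{The range $w>1$.} We have $\rho(w)\ge e^{-w}$ on $[0,1.4]$.
For $m\ge2$, the inequality $-\log(1-x)\le x/\sqrt{1-x}$ gives
\begin{equation*}
-\log\rho(w)\le\frac{\tau w}{\sqrt{1-(1-\tau)w}}\le w\qquad(w\le1+\tau).
\end{equation*}
For $m=1$, the function $w+\log\rho(w)$ is concave, vanishes at $0$, and equals $1.4-\frac12\log15>0$ at $1.4$.
Since $e^{-(\vartheta+1)w}/w$ is convex, its integral over $[1,1.4]$ is at least $0.4$ times its value at $1.2$. Thus
\begin{equation*}
\int_1^\infty e^{-\vartheta w}\frac{\rho(w)}w\rd w\ge\frac{e^{-1.2}}3\,e^{-1.2\vartheta}\ge0.1\,e^{-1.2\vartheta}.
\end{equation*}

\smallskip\noindent\textit{Conclusion.} It now suffices to show that
\begin{equation}\label{C.2}
\int_0^1e^{-\vartheta w}h(w)\rd w+0.1\,e^{-1.2\vartheta}>0,\qquad h(w)=\frac{2\alpha}{\pi\sqrt w}+\frac{\alpha^2}2-\tau-e_\tau w.
\end{equation}
For $0<w\le1$,
\begin{equation*}
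\frac{\partial^2h}{\partial\tau^2}=\frac{1-\alpha}{(1+\tau)^2}\Bigl(1-3\alpha-\frac4{\pi\sqrt w}\Bigr)<0.
\end{equation*}
So we need only check $\tau=1/3$ and $\tau=1$. Let
\begin{equation*}
I_1=\int_0^1h\rd w=\frac{4\alpha}\pi+\frac{\alpha^2}2-\tau-\frac{e_\tau}2,\qquad
I_2=\int_0^1(1-w)h\rd w=\frac{8\alpha}{3\pi}+\frac{\alpha^2}4-\frac\tau2-\frac{e_\tau}6.
\end{equation*}
To four decimals the values are
\begin{equation*}
\begin{array}{c|cccc}
\tau&\alpha&e_\tau&I_1&I_2\\\hline
1/3&0.2425&0.1822&-0.0863&0.0235\\
1&0.4950&-0.3067&-0.0939&0.0325
\end{array}
\end{equation*}
so $I_1>-0.1$ and $I_2>0.02$ in both cases. Put
\begin{equation*}
\Psi(x)=\int_0^1(x-w)_+h(w)\rd w+0.1(x-1.2)_+.
\end{equation*}
On $(0,1]$ the function $\Psi(x)/x^2=8\alpha/(3\pi\sqrt x)+\alpha^2/4-\tau/2-e_\tau x/6$ is decreasing, because $4\alpha/(3\pi)>|e_\tau|/6$.
Hence $\Psi(x)\ge x^2I_2>0$ there.
On $[1,1.2]$ we have $\Psi(x)=I_2+(x-1)I_1>0$.
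Beyond $1.2$ the slope of $\Psi$ is $I_1+0.1>0$.
So $\Psi>0$ on $(0,\infty)$.

The left side of \eqref{C.2} equals $\vartheta^2\int_0^\infty e^{-\vartheta x}\Psi(x)\rd x$ for $\vartheta>0$, and $I_1+0.1$ for $\vartheta=0$.
It is positive in either case. \qed

\end{document}
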